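\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\A}{\Rightarrow}
\newcommand{\ms}{\mathsf}
\newcommand{\mf}{\mathfrak}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\J}[1]{(\!|#1|\!)}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\nf}[1]{{#1\!\downarrow}}
\newcommand{\dm}{\mathbin{\dot-}}
\newcommand{\qle}{\sqsubseteq}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ka}{\mf{a}}
\newcommand{\kb}{\mf{b}}
\newcommand{\fB}{\ms{B}}
\newcommand{\fc}{\ms{c}}
\newcommand{\ff}{\ms{f}}
\newcommand{\fg}{\ms{g}}
\newcommand{\fs}{\ms{s}}
\newcommand{\nat}{\ms{N}}
\newcommand{\ord}{\ms{O}}
\newcommand{\bool}{\ms{bool}}
\newcommand{\true}{\ms{true}}
\newcommand{\false}{\ms{false}}
\newcommand{\fst}{\ms{fst}\,}
\newcommand{\snd}{\ms{snd}\,}
\newcommand{\walk}{\ms{walk}\,}
\newcommand{\ite}[3]{\ms{if}\,#1\,\ms{then}\,#2\,\ms{else}\,#3}
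\newcommand{\valpha}{{\vec\alpha}}
\newcommand{\vbeta}{{\vec\beta}}
\newcommand{\vgamma}{{\vec\gamma}}
\newcommand{\G}{\Gamma}
\newcommand{\CG}{C;\G\vdash}
\newcommand{\irule}[3]{\mbox{(#1)~$\dfrac{#2}{#3}$}}

\begin{document}

\title{A complete criterion based on typing and size constraints for the termination of higher-order conditional rewrite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Blanqui and Riba gave a termination criterion for $\beta$-reduction combined with higher-order conditional rules, in which the rules are type-checked under constraints on sizes. It requires local confluence, monomorphic types and first-order data. We give a criterion that applies to non-confluent systems and allows impredicative polymorphism, higher-order data and higher-order results. It also ensures that the evaluation of conditions terminates. We then prove that it is complete relative to arithmetic: from any finite, left-linear, simply typed constructor system, one can compute annotations that satisfy the criterion and under which a simply typed term is typable if and only if it terminates. The earlier criterion is recovered for left-linear rules. We show that, as stated, it fails without left-linearity.
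\end{abstract}

\section{Introduction}

We study the termination of the $\lambda$-calculus extended with conditional rewrite rules that match on constructors. Terms may be open and reduction may take place anywhere, as in the conversion test of a proof assistant.

In size-based termination \cite{HPS}, a base type $\fB$ is split into a family of types $\fB^a$, and typing is used to check that a measure of the sizes decreases in recursive calls. Following Xi \cite{Xi}, Blanqui and Riba \cite{BR} read $\fB^a$ as the type of the terms of size exactly $a$, and allow constrained quantifiers over sizes. Their criterion (Theorem~3 of \cite{BR}; see also \cite{RibaPhD}) can thus exploit the condition of a rule when checking its right-hand side.

Consider however the following descent in Brouwer ordinals, where $\ms{lt}$ is the strict ordering on natural numbers and $\ms{lim}$ has type $(\nat\A\ord)\A\ord$:
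\[
\begin{array}{rrcl}
\ms{lt}\,i\,n=\true\supset{} & \walk n\,i\,(\ms{lim}\,g) &~\to~& \walk n\,(\fs\,i)\,(\ms{lim}\,g)\\
& \walk n\,i\,(\ms{lim}\,g) &\to& \walk n\,\ms0\,(g\,i)\\
& \walk n\,i\,(\ms{succ}\,o) &\to& \ms{succ}\,(\walk(\fs\,n)\,\ms0\,o)\\
& \walk n\,i\,\ms{zero} &\to& \ms{zero}
\end{array}
\]
At a limit, $\ms{walk}$ may enter any branch up to the $n$-th. The first rule terminates only because of its condition. The system is not confluent, and it recurses through a functional argument of a constructor. Each of the last two features puts it outside \cite{BR}. Nor can the confluence assumption of \cite{BR} simply be deleted (Example~\ref{ex-toyama}). Other work covers some of these features:

\begin{itemize}
\item Sized types are available for dependently typed rewriting \cite{Bla04} and polymorphic fixpoint definitions \cite{BGR}. The most detailed account for rewriting is Blanqui's \cite{Bla18}, which has higher-order data and user-defined notions of size. These works have no conditional rules, and their annotations are upper bounds. This suits non-determinism, but cannot express that a counter grows.

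\item Static dependency pairs \cite{FK} have been extended to rules with logical constraints \cite{GHKV}. These constraints belong to a built-in theory and cannot call functions defined by rules. Moreover, the method restricts which arguments of constructors a rule may use.

\item Some type systems are complete relative to arithmetic, in the sense of Cook \cite{Cook}. This is so for PCF evaluated on Krivine's machine \cite{DLG} and for call-by-value programs, including non-deterministic ones \cite{UTK,UST}. These results concern closed programs under a fixed strategy. For strong normalization, Riba \cite{Riba07} proves that intersection and union types are complete for a simple class of unconditional rules. He also shows that union elimination can be unsafe.
\end{itemize}

In the present paper, we improve the criterion of \cite{BR} in two ways.

First, we extend its scope and strengthen its conclusion (Theorem~\ref{thm-crit}). Types may be polymorphic, constructors may have arguments of any order, and sizes range over any first-order structure. Confluence is not assumed. A weak form of it is needed only if one wants to use a particular kind of existential type. The conclusion is that reduction terminates \emph{together with the evaluation of conditions}. This is the higher-order form of operational termination \cite{LMM}. It implies strong normalization, and coincides with it for unconditional rules.

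Second, we prove a converse (Theorem~\ref{thm-compl}). Every finite, left-linear, simply typed system has annotations that satisfy the criterion and make all its terminating simply typed terms typable. No confluence or positivity is required. Hence, on this class, no sound method proves the termination of a term that the criterion misses. To our knowledge, no size-based criterion for higher-order rewriting was known to be complete, even for unconditional rules.

Several ingredients come from earlier work. From \cite{BR}, we take the constrained types, the use of saturated sets alongside Girard's candidates \cite{GLT}, and the confluence argument in Lemma~\ref{lem-stable}. User-defined sizes for constructors are from \cite{Bla18}. Replacing positivity by recursion on sizes is as in \cite{Abel}. The completeness proof combines step-indexing \cite{AM} with the idea of letting indices encode programs \cite{DLG,UTK}.

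Section~\ref{sec-def} defines the type system and Section~\ref{sec-sn} interprets it. Section~\ref{sec-crit} gives the criterion and compares it with that of \cite{BR}. Section~\ref{sec-compl} proves completeness.

\section{A polymorphic system with constrained types}
\label{sec-def}

{\bf Terms.} We fix a countably infinite set of variables $x$, and countable sets of {\em constructors} $\fc$ and {\em function symbols} $\ff$. Every symbol $s$, of either kind, has an arity $\ar(s)$. The constructors include $\true$ and $\false$, of arity $0$. Terms are given by
\[
t::= x\mid s\mid \lambda x\,t\mid t\,t\mid (t,t)\mid \fst t\mid \snd t\mid \ite ttt
\]
up to renaming of bound variables. We read $\ms{let}\,x=t\,\ms{in}\,u$ as $(\lambda x\,u)\,t$. {\em Patterns} are given by $p::=x\mid\fc\,\vec p$ with $|\vec p|=\ar(\fc)$.

{\bf Rewriting.} We fix a set $\cR$ of {\em rules} $\vec t=\vec\fc\supset l\to r$. Here $l=\ff\,\vec l$, the $l_i$ are $\ar(\ff)$ patterns, $\fc_i\in\{\true,\false\}$, and the free variables of $\vec t$ and $r$ occur in $l$. The rule is {\em left-linear} if no variable occurs twice in $l$. Let $\to$ be the least relation closed under contexts such that
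\[
\begin{array}{c}
(\lambda x\,u)\,v\to u[v/x]\qquad \fst(u,v)\to u\qquad \snd(u,v)\to v\\[1mm]
\ite\true uv\to u\qquad \ite\false uv\to v
\end{array}
\]
and $l\sigma\to r\sigma$ whenever $t_i\sigma\to^*\fc_i$ for all $i$. It is closed under substitution. A {\em reduct} of $t$ is a term $u$ with $t\to u$.

{\bf Termination.} We say that $v$ is a {\em test} of $t$ if $t\rhd v$, where $\rhd$ is the least relation such that:
\begin{itemize}
\item $l\sigma\rhd t_i\sigma$, for every rule as above, if $t_j\sigma\to^*\fc_j$ for all $j<i$;
\item $\lambda x\,u\rhd\lambda x\,v$ if $u\rhd v$;
\item $t\rhd v$ if $t$ is not an abstraction and $u\rhd v$ for an immediate subterm $u$ of $t$.
\end{itemize}
Let ${\leadsto}={\to}\cup{\rhd}$. A term {\em terminates} if it starts no infinite $\leadsto$-sequence. Let $\OT$ be the set of terminating terms. Thus, $t\in\OT$ iff all its reducts and tests are in $\OT$, and $\lambda x\,u\in\OT$ iff $u\in\OT$.

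If $u$ is a subterm of $t$, then every $\leadsto$-sequence from $u$ gives one of the same length from $t$. It suffices to see this for an immediate subterm. If $t=\lambda x\,u$, put $\lambda x$ in front of each term. Otherwise, perform the reductions inside $t$ until the first test, after which the two sequences coincide. In particular, $\OT$ is closed under subterms.

We write (UN) for the property that every $t\in\OT$ has a unique $\to$-normal form $\nf t$. By Newman's lemma, it follows from local confluence. We do not assume it.

{\bf Sizes and constraints.} We fix a many-sorted first-order structure with equality and non-empty domains. Its elements $\ka,\kb$ are {\em sizes}, its terms $a,b$ over the variables $\alpha,\beta,\ldots$ are {\em size expressions}, and its formulas $C,P,Q$ are {\em constraints}. We write $\mu\models C$ if the valuation $\mu$ satisfies $C$, and $\vdash C$ if all valuations do.

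{\bf Types.} Each {\em type name} $\fB$ has a number of parameters, a sort of sizes, and a quasi-ordering $\qle_\fB$ on that sort, defined by a constraint. The name $\bool$ has no parameter. Types are given by
\[
T::=\Omega\mid X\mid \fB^a[\vec T]\mid T\A T\mid T\times T\mid \forall\valpha(P)\,T\mid \exists\valpha(P)\,T\mid \forall X\,T
\]
where $\Omega$ is the type of all terminating terms. Quantifiers extend as far to the right as possible. We omit $(\top)$ and empty lists of parameters, and write $\fB[\vec T]$ for $\exists\alpha\,\fB^\alpha[\vec T]$ with $\alpha$ fresh. Exact sizes correspond to taking equality for $\qle_\fB$, and upper bounds to taking $\le$.

{\bf Subtyping.} We write $C\vdash T\le U$ if $\vdash C\supset\J{T\le U}$, where $\J{T\le U}$ is the disjunction of the formulas given by all the applicable lines below, bound variables being fresh:
\[
\begin{array}{l@{\qquad}l}
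T\le\Omega,\quad X\le X & \top\\
\fB^a[\vec T]\le\fB^b[\vec U] & a\qle_\fB b\wedge\bigwedge_i(\J{T_i\le U_i}\wedge\J{U_i\le T_i})\\
T\A U\le T'\A U' & \J{T'\le T}\wedge\J{U\le U'}\\
T\times U\le T'\times U' & \J{T\le T'}\wedge\J{U\le U'}\\
\forall X\,T\le\forall X\,U & \J{T\le U}\\
T\le\forall\valpha(P)\,U,\quad (\exists\valpha(P)\,T)\le U & \forall\valpha(P\supset\J{T\le U})\\
T\le\exists\valpha(P)\,U,\quad (\forall\valpha(P)\,T)\le U & \exists\valpha(P\wedge\J{T\le U})
\end{array}
\]

{\bf Declarations.} Every symbol has a closed {\em declaration}
\[
s:\forall\vec X\,\forall\valpha(P)\ \vec T\A U\qquad\mbox{with }|\vec T|=\ar(s).
\]
For a constructor, it has the form $\fc:\forall\vec X\,\forall\alpha\vbeta(P_\fc)\ \vec T_\fc\A\fB^\alpha[\vec X]$ with $\alpha$ not in $\vec T_\fc$, and we call $\fc$ a constructor of $\fB$. Both $\true$ and $\false$ are constructors of $\bool$. We write $a\ni\fc$ for $\exists\vbeta\,P_\fc[a/\alpha]$. We say that $\bool$ is {\em exact} if $\vdash(\alpha\ni\true)\Leftrightarrow\neg(\alpha\ni\false)$.

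\medskip
{\bf Assumption:} There is a well-founded relation $\prec_{\mathcal B}$ on the pairs $(\fB,\ka)$ such that, for every constructor $\fc$ of $\fB$:
\begin{itemize}
\item (C1) $\vdash (P_\fc\wedge\alpha\qle_\fB\alpha')\supset P_\fc[\alpha'/\alpha]$;
\item (C2) for every occurrence of a type $\ms D^b[\vec U]$ in $\vec T_\fc$, if $\mu$ satisfies $P_\fc$ and the constraints of the quantifiers above this occurrence, then $(\ms D,b\mu)\prec_{\mathcal B}(\fB,\alpha\mu)$.
\end{itemize}
There is no positivity condition.

{\bf Stable types.} A name $\fB$ is {\em directed} if every countable set of sizes of its sort has an upper bound for $\qle_\fB$. The {\em flat} names form the largest set of names with the following property: each argument type of each of their constructors either has no free size variable, or is $\ms D^b[\vec U]$ with $\ms D$ flat and no free size variable in $\vec U$. {\em Stable types} are given by
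\[
V::=\Omega\mid X\mid\fB^a[\vec T]\mid T\A V\mid V\times V\mid\forall\valpha(P)\,V\mid\forall X\,V\mid W
\]
where $T,\vec T$ are arbitrary and $W$ is of one of two kinds:
\begin{itemize}
\item (E1) $\fB[\vec T]$ with $\fB$ directed;
\item (E2) provided that (UN) holds, $\exists\valpha_1(P_1)\ldots\exists\valpha_k(P_k)\,H$, where $\vdash\exists\valpha_iP_i$ for all $i$, and $H$ is built with $\times$ from types $\fB^a[\vec T]$ with $\fB$ flat and no $\valpha_i$ in $\vec T$.
\end{itemize}

{\bf Typing.} An {\em environment} $\G$ is a finite set of pairs $x:T$, in which a variable may have several types. The typing rules are in Figure~\ref{fig-typ}. A term $t$ is {\em typable} if $\CG t:T$ for some $\G$, $T$ and satisfiable $C$.

\begin{figure}[t]
\centering\caption{Typing rules\label{fig-typ}}\medskip
\fbox{\begin{minipage}{11.8cm}\centering\small\medskip
\irule{var}{x:T\in\G}{\CG x:T}\quad
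\irule{part}{\CG\vec t:\Omega\quad|\vec t|<\ar(s)}{\CG s\,\vec t:\Omega}\\[3mm]
\irule{symb}{s:\forall\vec X\,\forall\valpha(P)\,\vec T\A U\quad\vdash C\supset P\varphi\quad\CG\vec t:\vec T\varphi}{\CG s\,\vec t:U\varphi}\\[1mm]
where $\varphi$ maps $\valpha$ to size expressions and $\vec X$ to stable types\\[3mm]
\irule{abs}{C;\G,x:T\vdash u:U\quad x\notin\G}{\CG\lambda x\,u:T\A U}\quad
\irule{ext}{C;\G,x:T\vdash t\,x:U\quad x\notin\G,t}{\CG t:T\A U}\\[3mm]
\irule{app}{\CG t:T\A U\quad\CG u:T}{\CG t\,u:U}\quad
\irule{pair}{\CG t:T\quad\CG u:U}{\CG(t,u):T\times U}\\[3mm]
\irule{fst}{\CG t:T\times U}{\CG\fst t:T}\quad
\irule{snd}{\CG t:T\times U}{\CG\snd t:U}\\[3mm]
\irule{if}{\begin{array}{c}\CG t:\bool^a\quad\CG u:\Omega\quad\CG v:\Omega\quad T\mbox{ stable or }\bool\mbox{ exact}\\
C\wedge a\ni\true;\G\vdash u:T\quad C\wedge a\ni\false;\G\vdash v:T\end{array}}{\CG\ite tuv:T}\\[3mm]
\irule{$\forall$intro}{C\wedge P;\G\vdash t:T\quad\CG t:\Omega\quad\valpha\notin C,\G}{\CG t:\forall\valpha(P)\,T}\\[3mm]
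\irule{$\exists$elim}{\begin{array}{c}\CG t:\exists\valpha(P)\,T\quad C\wedge P;\G,x:T\vdash u:U\\ \vdash C\supset\exists\valpha P\quad\valpha,x\notin C,\G,U\end{array}}{\CG u[t/x]:U}\\[3mm]
\irule{gen}{\CG t:T\quad X\notin\G}{\CG t:\forall X\,T}\quad
\irule{inst}{\CG t:\forall X\,T\quad V\mbox{ stable}}{\CG t:T[V/X]}\\[3mm]
\irule{$\infty$}{\CG t:\forall\alpha\,T[\fB^\alpha[\vec U]/X]\quad\fB\mbox{ directed}\quad\alpha\notin T,\vec U}{\CG t:T[\fB[\vec U]/X]}\\[3mm]
\irule{wit}{D;\G\vdash t:T\quad\vdash C\supset\exists\valpha D\quad\valpha\notin C,\G,T}{\CG t:T}\\[3mm]
\irule{sub}{\CG t:T\quad C\vdash T\le U}{\CG t:U}
\medskip\end{minipage}}
\end{figure}

Subtyping is reflexive, so (sub) includes the elimination of $\forall\valpha$ and the introduction of $\exists\valpha$. The second premise of ($\forall$intro) follows from the first, by (sub) and (wit), when $\vdash C\supset\exists\valpha P$. With $\valpha$ empty, (wit) strengthens the constraint. Enlarging $\G$ is admissible, by renaming fresh variables. We use these facts without mention. The form of ($\exists$elim) is suggested in \cite{BR}.

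{\bf Restricted typing.} A {\em call} is a pair $(\ff,\vec\ka)$, where $\vec\ka$ are values for the size variables $\valpha$ of the declaration of $\ff$. We fix a relation $\prec$ on calls. The relation $\vdash_\ff$ is defined like $\vdash$, with two changes:
\begin{itemize}
\item in freshness conditions, the variables $\valpha$ of $\ff$ count as occurring in $C$;
\item when (symb) is applied to a function symbol $\fg$ with size variables $\vbeta$, we require that $(\fg,\vbeta\varphi\mu)\prec(\ff,\valpha\mu)$ for all $\mu\models C$.
\end{itemize}
If $\prec$ is defined by constraints, this requirement is the validity of a constraint.

\section{Termination proof technique}
\label{sec-sn}

Existential types call for unions, under which saturated sets are closed. Rewrite rules call for candidates. We therefore interpret all types by saturated sets, and show that stable types denote candidates.

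{\em Elimination contexts} are given by $E::=[]\mid E\,t\mid\fst E\mid\snd E$, the terms $t$ being the {\em arguments} of $E$. A term is {\em neutral} unless it is an abstraction, a pair, a term $\fc\,\vec t$, or a term $\ff\,\vec t$ with $|\vec t|<\ar(\ff)$. If $t$ is neutral, then so is $E[t]$, and no redex or instance of a left-hand side is rooted strictly above the hole. Hence every reduction of $E[t]$ takes place in $t$ or in an argument, and every test of $E[t]$ is a test of $t$ or of an argument.

We define $\mapsto$ by the following clauses, in which $u,v,w\in\OT$:
\[
\begin{array}{c}
(\lambda x\,u)\,v\mapsto u[v/x]\qquad\fst(u,v)\mapsto u\qquad\snd(u,v)\mapsto v\\[1mm]
\ite wuv\mapsto u\ \mbox{ if }w\not\to^*\false\qquad
\ite wuv\mapsto v\ \mbox{ if }w\not\to^*\true
\end{array}
\]

\begin{definition}[Saturated sets and candidates]
A set $S$ of terms is {\em saturated} if it satisfies (S1)--(S4). It is a {\em candidate} if it satisfies (S1), (S2) and (N).
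\begin{itemize}
\item (S1) $S\subseteq\OT$.
\item (S2) The reducts of an element of $S$ are in $S$.
\item (S3) $E[x]\in S$ if the arguments of $E$ terminate.
\item (S4) $E[t]\in S$ if $t\mapsto t'$ and $E[t']\in S$.
\item (N) A neutral term is in $S$ if its tests terminate and its reducts are in $S$.
\end{itemize}
Let $S_1\A S_2=\{t\mid\forall u\in S_1,\ t\,u\in S_2\}$ and $S_1\times S_2=\{t\mid\fst t\in S_1,\ \snd t\in S_2\}$.
\end{definition}

An induction on a tuple of terminating terms is always with respect to the reduction of one component.

\begin{lemma}
\label{lem-sat}
\begin{enumerate}
\item $\OT$ is a candidate, and every candidate is saturated.
\item Saturated sets are closed under $\A$, $\times$, and non-empty unions and intersections.
\item Candidates are closed under $\times$ and non-empty intersections. If $S_1$ is saturated and $S_2$ is a candidate, then $S_1\A S_2$ is a candidate.
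\end{enumerate}
\end{lemma}

\begin{proof}
1. The claim on $\OT$ is immediate. Let $S$ be a candidate. Then (S3) follows from (N) by induction on the arguments of $E$.

For (S4), the arguments of $E$ terminate since $E[t']$ does. We use (N) and induction on these arguments and on the components $u,v,w$ of $t$. A test of $E[t]$ is a test of one of these terms or of $\lambda x\,u$, so it terminates. A reduct of $E[t]$ is either $E[t']$, or a term $E_1[t_1]$ obtained by reducing one of these terms. (For a conditional, the side condition excludes the other branch.) In the second case, the same clause gives $t_1\mapsto t_1'$ with $E[t']\to^*E_1[t_1']$. So $E_1[t_1']\in S$ by (S2), and $E_1[t_1]\in S$ by induction hypothesis.

2. Unions and intersections are immediate. If $t\in S_1\A S_2$, then $t\,x\in S_2$ since $x\in S_1$, so $t\in\OT$. If $t\in S_1\times S_2$, then $\fst t\in\OT$, so $t\in\OT$. Properties (S2)--(S4) are inherited, using the contexts $E\,u$, $\fst E$ and $\snd E$.

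3. Intersections are immediate. Let $t$ be neutral, with terminating tests and with reducts in $S_1\A S_2$. Then $t\,u\in S_2$ for all $u\in S_1$, by (N) and induction on $u$. If instead the reducts of $t$ are in $S_1\times S_2$, then (N) applies directly to $\fst t$ and $\snd t$.\qed
\end{proof}

From now on, a valuation also maps type variables to saturated sets. It is {\em proper} if it maps them to candidates.

\begin{definition}[Interpretation of types]
Given candidates $I_\fB^\ka(\vec S)$ for all $\fB$, $\ka$ and saturated $\vec S$, we define saturated sets $\I T_\mu$ as follows:
\begin{itemize}
\item $\I\Omega_\mu=\OT$, $\I X_\mu=X\mu$ and $\I{\fB^a[\vec T]}_\mu=I_\fB^{a\mu}(\I{\vec T}_\mu)$;
\item $\I{T\A U}_\mu=\I T_\mu\A\I U_\mu$ and $\I{T\times U}_\mu=\I T_\mu\times\I U_\mu$;
\item $\I{\forall X\,T}_\mu$ is the intersection of the sets $\I T_{\mu[X:=S]}$ for all candidates $S$;
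\item $\I{\forall\valpha(P)\,T}_\mu$ and $\I{\exists\valpha(P)\,T}_\mu$ are the intersection and the union of the sets $\I T_\nu$, where $\nu\models P$ and $\nu$ agrees with $\mu$ outside $\valpha$. If there is no such $\nu$, they are $\OT$ and the least saturated set respectively.
\end{itemize}
\end{definition}

As usual, $\I{T\varphi}_\mu=\I T_\nu$, where $\alpha\nu=\alpha\varphi\mu$ and $X\nu=\I{X\varphi}_\mu$.

\begin{lemma}
\label{lem-base}
There is a family $I$ of candidates with the following properties.
\begin{enumerate}
\item $t\in I_\fB^\ka(\vec S)$ iff $t\in\OT$ and, whenever $t\to^*\fc\,\vec u$ with $\fc$ a constructor of $\fB$ and $|\vec u|=\ar(\fc)$, there is $\nu\models P_\fc$ such that $\alpha\nu=\ka$, $\vec X\nu=\vec S$ and $\vec u\in\I{\vec T_\fc}_\nu$.
\item If $\ka\qle_\fB\kb$, then $I_\fB^\ka(\vec S)\subseteq I_\fB^\kb(\vec S)$.
\item If $\fB$ is directed, then for all $\vec S$ there is $\kb$ such that $I_\fB^\kb(\vec S)=\bigcup_\ka I_\fB^\ka(\vec S)$.
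\end{enumerate}
\end{lemma}

\begin{proof}
We take (1) as the definition of $I_\fB^\ka$, by recursion on $\prec_{\mathcal B}$. In $\I{\vec T_\fc}_\nu$, we use the sets already defined for the pairs below $(\fB,\ka)$, and $\OT$ for the other pairs. By (C2), the other pairs play no role, so (1) holds for the resulting family. Each set so defined satisfies (S1) and (S2). It satisfies (N) because a neutral term needs at least one step to reach a term $\fc\,\vec u$.

Property (2) follows from (C1), since $\alpha$ does not occur in $\vec T_\fc$. For (3), choose for each term of the union an index $\ka$ of a set containing it. There are countably many terms, so these indices have an upper bound $\kb$, and we conclude by (2).\qed
\end{proof}

We use this family $I$ in the rest of the paper.

\begin{lemma}
\label{lem-stable}
If $V$ is stable and $\mu$ is proper, then $\I V_\mu$ is a candidate.
\end{lemma}

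\begin{proof}
By induction on $V$. Lemmas~\ref{lem-sat} and~\ref{lem-base} settle all cases but (E2). So assume (UN). We first prove that, for $\fB$ flat,
\[
t\in I_\fB^\ka(\vec S)\mbox{ and }\nf t\in I_\fB^{\kb}(\vec S)\quad\mbox{imply}\quad t\in I_\fB^{\kb}(\vec S),
\]
by induction on the number of symbols of $\nf t$. Let $t\to^*\fc\,u_1\ldots u_n$ as in Lemma~\ref{lem-base}(1), and let $\vec T=\vec T_\fc$. Then $\nf t=\fc\,\nf{u_1}\ldots\nf{u_n}$. The hypotheses give $\nu$ and $\nu'$, both mapping $\vec X$ to $\vec S$, such that $u_i\in\I{T_i}_\nu$, $\nf{u_i}\in\I{T_i}_{\nu'}$, $\nu'\models P_\fc$ and $\alpha\nu'=\kb$. It suffices to show that $u_i\in\I{T_i}_{\nu'}$. If $T_i$ has no free size variable, then $\I{T_i}_\nu=\I{T_i}_{\nu'}$. Otherwise, $T_i=\ms D^b[\vec U]$ with $\ms D$ flat and $\I{\vec U}_\nu=\I{\vec U}_{\nu'}$, and the induction hypothesis applies.

Let now $V$ and $H$ be as in (E2). Then $\I V_\mu$ is the union of a non-empty family of candidates $\I H_\nu$, where the $\nu$ agree with $\mu$ outside the $\valpha_i$. For two such valuations, $t\in\I H_\nu$ and $\nf t\in\I H_{\nu'}$ imply $t\in\I H_{\nu'}$. This follows by induction on $H$. The base case has just been proved. For a product, apply the induction hypothesis to $\fst t$ and $\snd t$, using (S2) and the fact that $\fst(\nf t)\to^*\nf{(\fst t)}$ and $\snd(\nf t)\to^*\nf{(\snd t)}$.

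Finally, let $t$ be neutral, with terminating tests and with reducts in $\I V_\mu$. Then $t\in\OT$. If $t$ has no reduct, it belongs to every $\I H_\nu$. Otherwise, some reduct belongs to some $\I H_{\nu'}$, and hence so does $\nf t$. Every reduct of $t$ belongs to some $\I H_\nu$ and has the normal form $\nf t$, so it belongs to $\I H_{\nu'}$. By (N), $t\in\I H_{\nu'}$.\qed
\end{proof}

Let $\ff:\forall\vec X\,\forall\valpha(P)\,\vec T\A U$. The call $(\ff,\vec\ka)$ is {\em computable} if $\ff\,\vec u\in\I U_\mu$ for all proper $\mu\models P$ with $\valpha\mu=\vec\ka$ and all $\vec u\in\I{\vec T}_\mu$. We write $(\mu,\sigma)\models C;\G$ if $\mu$ is proper, $\mu\models C$, and $x\sigma\in\I T_\mu$ for all $x:T\in\G$.

\begin{theorem}
\label{thm-sound}
Let $(\mu,\sigma)\models C;\G$. Then $t\sigma\in\I T_\mu$ in each of the following cases:
\begin{itemize}
\item $\CG t:T$ and all calls are computable;
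\item $C;\G\vdash_\ff t:T$ and all calls below $(\ff,\valpha\mu)$ for $\prec$ are computable.
\end{itemize}
\end{theorem}

\begin{proof}
By induction on the derivation. In the second case, the freshness conditions ensure that $\mu$ is never changed on the size variables of $\ff$. The rules (var), (app), (ext), (fst), (snd), ($\forall$intro) and (gen) follow directly from the definition of the interpretation.

\begin{description}
\item[(part)] The term $s\,\vec t\sigma$ terminates by induction on $\vec t\sigma$, since its reducts and tests all come from its arguments.

\item[(symb)] Let $\nu$ be the valuation induced by $\varphi$ and $\mu$. It satisfies $P$, it is proper by Lemma~\ref{lem-stable}, and $\vec t\sigma\in\I{\vec T}_\nu$. If $s$ is a function symbol, the corresponding call is computable by hypothesis. If $s$ is a constructor, then $s\,\vec t\sigma$ terminates as above. It reduces only to terms $s\,\vec u$ with $\vec u\in\I{\vec T}_\nu$, so Lemma~\ref{lem-base}(1) applies.

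\item[(abs)] Take $x$ fresh for $\sigma$. By induction hypothesis, $u\sigma[v/x]\in\I U_\mu$ for all $v\in\I T_\mu$. With $v=x$, we get $u\sigma\in\OT$. Hence $(\lambda x\,u\sigma)\,v\in\I U_\mu$ by (S4).

\item[(pair)] By (S4).

\item[(if)] The terms $t\sigma$, $u\sigma$ and $v\sigma$ terminate. By Lemma~\ref{lem-base}(1), $t\sigma\to^*\true$ implies $\mu\models a\ni\true$, which implies $u\sigma\in\I T_\mu$. The same holds for $\false$ and $v\sigma$. If $T$ is stable, we conclude by (N) and induction on $(t\sigma,u\sigma,v\sigma)$. If $\bool$ is exact, assume for instance that $\mu\models a\ni\true$. Then $t\sigma\not\to^*\false$ and $u\sigma\in\I T_\mu$, so (S4) applies.

\item[($\exists$elim)] Since $\mu\models\exists\valpha P$, there is $\nu\models C\wedge P$, equal to $\mu$ outside $\valpha$, with $t\sigma\in\I T_\nu$. The induction hypothesis for $\nu$ and $\sigma[x:=t\sigma]$ gives $u[t/x]\sigma\in\I U_\nu=\I U_\mu$.

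\item[(wit)] Change $\mu$ on $\valpha$ so that it satisfies $D$. This affects neither $\G$ nor $T$.

\item[(inst)] By Lemma~\ref{lem-stable}.

\item[($\infty$)] Give $\alpha$ the value provided by Lemma~\ref{lem-base}(3) for $\vec S=\I{\vec U}_\mu$. Then $\fB^\alpha[\vec U]$ and $\fB[\vec U]$ have the same interpretation.

\item[(sub)] By induction on $T$ and $U$, $\mu\models\J{T\le U}$ implies $\I T_\mu\subseteq\I U_\mu$. Base types use Lemma~\ref{lem-base}(2). For quantifiers with an empty range, we use that every saturated set lies between the least one and $\OT$. The other lines are immediate.\qed
\end{description}
\end{proof}

\section{Termination criterion}
\label{sec-crit}

We first describe what is learnt from a successful match. A {\em matching state} $C;\Delta$ consists of a constraint and a finite multiset of pairs $p:T$, where $p$ is a pattern. For a constructor $\fc$ of $\fB$, we allow the step
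\[
C;\ \Delta,\ \fc\,\vec p:T\quad\Longrightarrow\quad C\wedge Q\wedge P_\fc[a/\alpha];\ \Delta,\ \vec p:\vec T_\fc[\vec U/\vec X]
\]
if $C\vdash T\le\exists\vgamma(Q)\,\fB^a[\vec U]$ and $\vdash C\supset\exists\vgamma\,Q$. The variables $\vgamma$, and the variables $\vbeta$ of the declaration of $\fc$, are the {\em new} variables of the step. They are renamed apart from all variables used before. In the simplest case, $\vgamma$ is empty and $Q=\top$. We define $(\mu,\sigma)\models C;\Delta$ as for environments.

\begin{lemma}
\label{lem-match}
If $C;\Delta\Longrightarrow C';\Delta'$ and $(\mu,\sigma)\models C;\Delta$, then $(\mu',\sigma)\models C';\Delta'$ for some $\mu'$ that differs from $\mu$ only on the new variables.
\end{lemma}

\begin{proof}
By the side conditions, we can change $\mu$ on $\vgamma$ to get $\mu_1\models Q$ such that $\fc\,\vec p\sigma\in I_\fB^{a\mu_1}(\I{\vec U}_{\mu_1})$. Lemma~\ref{lem-base}(1), applied to the empty reduction, gives a valuation $\nu$. Take $\mu'=\mu_1[\vbeta:=\vbeta\nu]$.\qed
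\end{proof}

\begin{theorem}[Termination criterion]
\label{thm-crit}
Assume that $\prec$ is well-founded and that, for every function symbol $\ff:\forall\vec X\,\forall\valpha(P)\,\vec T\A U$:
\begin{enumerate}
\item $U$ is stable;
\end{enumerate}
and, for every rule $t_1=\fc_1,\ldots,t_k=\fc_k\supset\ff\,\vec l\to r$, there are an environment $\G$, constraints $C_0,\ldots,C_k$ and types $U_1,\ldots,U_k$ such that:
\begin{enumerate}
\setcounter{enumi}{1}
\item $P;\vec l:\vec T\Longrightarrow^*C_0;\G$;
\item for $1\le i\le k$, $C_{i-1};\G\vdash_\ff t_i:U_i$ and $C_{i-1};\fc_i:U_i\Longrightarrow C_i;\emptyset$;
\item $C_k;\G\vdash_\ff r:U$.
\end{enumerate}
Then every typable term terminates. In particular, it is strongly normalizing.
\end{theorem}

\begin{proof}
We prove that every call $(\ff,\vec\ka)$ is computable, by induction on $\prec$. Let $\mu\models P$ be proper with $\valpha\mu=\vec\ka$. We prove that $\ff\,\vec u\in\I U_\mu$ for all $\vec u\in\I{\vec T}_\mu$, by a second induction on $\vec u$. The term $\ff\,\vec u$ is neutral, and $\I U_\mu$ is a candidate by (1) and Lemma~\ref{lem-stable}. So we can use (N). The tests of the $u_i$ terminate, and reductions in the $u_i$ are covered by the second induction hypothesis.

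It remains to consider a rule with $\vec l\sigma=\vec u$. We claim that, if $t_j\sigma\to^*\fc_j$ for all $j\le i$, then $(\mu_i,\sigma)\models C_i;\G$ for some $\mu_i$ that agrees with $\mu$ on $\vec X$ and $\valpha$. For $i=0$, this follows from (2) and Lemma~\ref{lem-match}. Assume that we have $\mu_{i-1}$. By (3), the first induction hypothesis and Theorem~\ref{thm-sound},
\[
t_i\sigma\in\I{U_i}_{\mu_{i-1}}\subseteq\OT.\tag{$*$}
\]
If $t_i\sigma\to^*\fc_i$, then $\fc_i\in\I{U_i}_{\mu_{i-1}}$ by (S2), and Lemma~\ref{lem-match} gives $\mu_i$. This proves the claim.

If the rule makes $t_i\sigma$ a test of $\ff\,\vec u$, then $\mu_{i-1}$ exists, and $t_i\sigma$ terminates by ($*$). If the rule applies, then $\mu_k$ exists, and $r\sigma\in\I U_{\mu_k}=\I U_\mu$ by (4) and Theorem~\ref{thm-sound}. Thus all calls are computable.

Let now $\CG t:T$ with $C$ satisfiable. Take $\mu\models C$ mapping all type variables to $\OT$, and the identity for $\sigma$. By (S3) and Theorem~\ref{thm-sound}, $t\in\I T_\mu\subseteq\OT$.\qed
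\end{proof}

Condition (2) collects the information given by the left-hand side. A repeated variable receives one type for each of its occurrences, and no equation between their sizes is assumed. In (3), each condition is checked knowing that the previous ones hold. Confluence enters only through the types (E2).

To deal with terms typed without sizes, call a type {\em plain} if it is generated by $A::=X\mid\fB[\vec A]\mid A\A A\mid A\times A\mid\forall X\,A$, and {\em simple} if moreover it has no type variable. Given a closed plain type $A_s$ for each symbol $s$, simple typing and Curry-style System~F typing are defined as usual, with conditionals at all types.

\begin{corollary}
\label{cor-plain}
In addition to the hypotheses of Theorem~\ref{thm-crit}, assume that $\bool$ is exact and that $\top;\emptyset\vdash s:A_s$ for all $s$. Then every simply typable term terminates. If moreover each type name is directed, or is flat with (UN) holding, then every term typable in System~F terminates.
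\end{corollary}

\begin{proof}
The rules of simple typing are derivable. For a conditional, apply ($\exists$elim) to its first argument, and then (if). Under the last hypothesis, all plain types are stable, so (gen) and (inst) give the remaining rules of System~F.\qed
\end{proof}

We now compare with Theorem~3 of \cite{BR}. There, $\to$ is locally confluent, sizes are natural numbers or booleans, and there are well-founded precedences on type names and on function symbols. Constructors other than $\true$ and $\false$ have types $\vec{\ms C}\A\forall\vbeta\,\vec\fB^\vbeta\A\fB^a$, where $\vec{\ms C}<\fB\simeq\vec\fB$, and $a=1+\max(\vbeta)$, or $a=0$ if $\vbeta$ is empty. Function symbols have types $\vec T\A\forall\valpha\,\vec\fB^\valpha\A U$, with $U$ as in (E2). The conditions and the right-hand side of a rule for $\ff$ are typed under equations giving the heights of the patterns. Symbols equivalent to $\ff$ are then restricted to sizes smaller than $\valpha$ in a well-founded ordering $<_\ff$. When $\valpha$ is empty, we read this as forbidding such symbols.

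\begin{corollary}
\label{cor-BR}
Let $\cR$ be left-linear and satisfy the hypotheses of Theorem~3 of \cite{BR}. Then it satisfies those of Theorem~\ref{thm-crit}, and every term typable in the system of \cite{BR} terminates. If the types $\vec T$ are simple, as in Corollary~2 of \cite{BR}, then every simply typable term terminates.
\end{corollary}

\begin{proof}
For left-linear rules, expanding $\ms{let}$ does not alter reductions, so (UN) holds. Take equality for every $\qle_\fB$. Move the size quantifiers of the symbols to the front, and take $P_\fc=(\alpha=a)$ for a constructor with result $\fB^a$. Then $\bool$ is exact and (C1) is trivial. Condition (C2) holds by comparing names first and sizes next. All names are flat, so (1) holds. Let $\prec$ compare function symbols by precedence, and then sizes by $<_\ff$.

The typing rules of \cite{BR} are derivable. The type of a symbol, restricted or not, is obtained by (symb), (ext) and ($\forall$intro). The second premise of the latter is given by (part), since a non-empty block of quantifiers is followed by an argument. The two rules for $\ms{let}$ follow from (abs), (app) and ($\exists$elim). The rule for conditionals is obtained as in Corollary~\ref{cor-plain}. Each subtyping clause of \cite{BR} is one of our disjuncts. The other rules are ours, or were discussed in Section~\ref{sec-def}.

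Matching a left-hand side yields a constraint $C_0$ with one equation for each constructor occurrence. By left-linearity, each variable $x$ in a sized position gets a single type $\fB^{\delta_x}$. Substitute $\delta_x$ for the size variable that \cite{BR} attaches to $x$. Then $C_0$ implies the height equations of \cite{BR}. Likewise, matching $\fc_i$ against $\bool^{b_i}$ adds the equation on $b_i$ assumed in \cite{BR}. So the given derivations yield (2)--(4).

Finally, if the $\vec T$ are simple, each symbol gets its simple type by (ext), ($\exists$elim) on its sized arguments, (symb) and (sub). So Corollary~\ref{cor-plain} applies.\qed
\end{proof}

\begin{example}
\label{ex-nonlin}
Theorem~3 of \cite{BR} is stated without left-linearity, and gives the same size to all occurrences of a variable. In that generality it does not hold. Take $\ms h:\forall\alpha\beta\,\nat^\alpha\A\nat^\beta\A\exists\gamma(\alpha=\beta\vee\gamma=0)\,\nat^\gamma$ and $\fg:\forall\alpha\,\nat^\alpha\A\nat^0$, with $\ms h<\fg$ and
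\[
\ms h\,x\,x\to\fs\,\ms0\qquad\qquad
\fg\,(\fs\,\ms0)\to(\lambda w\,\ms0)\,(\lambda y\ \ms{let}\,z=\ms h\,y\,y\ \ms{in}\ \fg\,z).
\]
These rules have no condition and no critical pair, so $\to$ is locally confluent. The first rule is accepted in \cite{BR} because matching gives $\alpha=\beta$. For the second, give $y$ the type $\forall\alpha\,\nat^\alpha$ and use it at the sizes $0$ and $1$. Then $z$ has size $0$, and the call $\fg\,z$ is allowed. Yet $\fg\,(\fs\,\ms0)\to^+(\lambda w\,\ms0)\,(\lambda y\ \fg\,(\fs\,\ms0))$. The reason is that a variable belongs to the interpretation of every size. Our condition (2) does not give $\alpha=\beta$, so the first rule is rejected with this declaration.
\end{example}

\begin{example}
\label{ex-toyama}
Condition (1) cannot be dropped. Following Toyama \cite{Toyama}, take
\[
\ms{coin}\to\true\qquad\ms{coin}\to\false\qquad\ff\,\true\,\false\,x\to\ff\,x\,x\,x
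\]
with booleans annotated by their value, $\ms{coin}:\exists\alpha\,\bool^\alpha$ and $\ff:\forall\alpha\beta\gamma\,\bool^\alpha\A\bool^\beta\A\bool^\gamma\A\nat^0$. Put the calls of $\ff$ with $\alpha=\beta$ below those with $\alpha\ne\beta$. Then (2)--(4) hold, but the typable term $\ff\,\ms{coin}\,\ms{coin}\,\ms{coin}$ loops. This system also meets all the hypotheses of \cite{BR} except local confluence.
\end{example}

\begin{example}
\label{ex-walk}
We check the system of the introduction, completed by $\ms{lt}\,x\,\ms0\to\false$, $\ms{lt}\,\ms0\,(\fs\,y)\to\true$ and $\ms{lt}\,(\fs\,x)\,(\fs\,y)\to\ms{lt}\,x\,y$. Natural numbers and booleans are annotated by their value. The sizes of $\ord$ are the countable ordinals, with $\le$ for $\qle_\ord$, so $\ord$ is directed. We declare
\[
\begin{array}{c}
\ms{zero}:\forall\alpha\,\ord^\alpha\qquad
\ms{succ}:\forall\alpha\beta(\beta<\alpha)\,\ord^\beta\A\ord^\alpha\\[1mm]
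\ms{lim}:\forall\alpha\beta(\beta<\alpha)\,(\nat\A\ord^\beta)\A\ord^\alpha\\[1mm]
\ms{lt}:\forall\alpha\beta\,\nat^\alpha\A\nat^\beta\A\bool^{lt(\alpha,\beta)}\qquad
\ms{walk}:\forall\alpha\beta\gamma\,\nat^\alpha\A\nat^\beta\A\ord^\gamma\A\ord
\end{array}
\]
Both result types are stable. The calls of $\ms{lt}$ are compared by $\alpha$, and its rules are immediate. They lie below the calls of $\ms{walk}$, which are compared lexicographically by $(\gamma,\alpha\dm\beta)$, where $\dm$ is truncated subtraction.

In the first rule of $\ms{walk}$, matching gives $g:\nat\A\ord^\delta$ with $\delta<\gamma$, hence $\ms{lim}\,g:\ord^\gamma$. The condition gives $\beta<\alpha$, so the call with sizes $(\alpha,\beta+1,\gamma)$ is smaller. In the next two rules, the last size of the recursive call is some $\delta<\gamma$. The last rule has no call. Every symbol gets its simple type by ($\exists$elim), or by ($\infty$) in the case of $\ms{lim}$. By Corollary~\ref{cor-plain}, all simply typable terms terminate. Note that (UN) fails: for a variable $g$, the term $\walk(\fs\,\ms0)\,\ms0\,(\ms{lim}\,g)$ has two normal forms.
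\end{example}

\section{Completeness of the criterion}
\label{sec-compl}

In this section, there are finitely many symbols and type names have no parameter. Each symbol $s$ has a simple type $A_s=\vec A\A A$ with $|\vec A|=\ar(s)$, where $A$ is a type name if $s$ is a constructor. A rule for $\ff$, with $A_\ff=\vec A\A A$, is {\em simply typed} if some simple environment gives $\vec l$ the types $\vec A$, $r$ the type $A$, and the conditions the type $\bool$.

\medskip
{\bf Assumption:} $\cR$ is finite, left-linear and simply typed.
\medskip

We annotate a term $t$ with a term $a$ and a number $n$, called the fuel. Intuitively, this says that $t$ can stand for $a$ in any computation that fits in $n$. The fuel has to decrease both in recursive calls and under constructors, the latter because of (C2). Yet matching must leave enough of it to type the right-hand side. So we charge one unit for a constructor and $d$ units for a step, where $d\ge1$ bounds the number of constructor occurrences in each left-hand side.

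{\bf Cost.} For a term $a$, let $|a|\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of the $\leadsto$-sequences from $a$, and let $\|a\|=d(|a|+1)$. Since $\cR$ is finite, $\leadsto$ is finitely branching. By K\"onig's lemma, $\|a\|$ is finite iff $a$ terminates. Moreover:
\begin{itemize}
\item (F1) $\|a\|\ge d$;
\item (F2) if $a\leadsto^ka'$, then $\|a'\|+dk\le\|a\|$;
\item (F3) if $a'$ is a subterm of $a$, then $\|a'\|\le\|a\|$.
\end{itemize}

{\bf Sizes.} There are three sorts: terms, natural numbers, and pairs of a term and a number. Size expressions are built from constants, pairing, $+$, $\dm$ and, for each term $t$ and distinct variables $\vec x$, the function $\vec a\mapsto t[\vec a/\vec x]$. We write $t\{\vec a\}$ for its value when $\vec x$ is understood. This provides in particular the application $a\,b$. The predicates are $\le$, $a\to^ka'$ and $\|a\|\le n$. Every type name is annotated by pairs, with
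\[
(a',n')\qle(a,n)\quad\mbox{iff}\quad\exists k\,(a\to^ka'\wedge n'=n\dm dk).
\]
This is a quasi-ordering. Each sort is in computable bijection with $\mathbb N$. The functions are computable, $a\to^ka'$ is recursively enumerable, and so is the negation of $\|a\|\le n$. Hence all constraints translate effectively into first-order arithmetic.

{\bf Declarations.} For a simple type $A$, we define $A\at{a,n}$ and $A\at{a,{<}n}$ by
\[
\begin{array}{rcl}
\fB\at{a,n}&=&\forall m(m\le n)\ \fB^{(a,m)}\\
(A\A A')\at{a,n}&=&\forall\beta m(\|a\,\beta\|\le m\le n)\ A\at{\beta,m}\A A'\at{a\,\beta,m}\\
(A\times A')\at{a,n}&=&A\at{\fst a,n}\times A'\at{\snd a,n}\\[1mm]
A\at{a,{<}n}&=&\forall m(m<n)\ A\at{a,m}
\end{array}
\]
These types contain no existential quantifier, so they are stable. For $A_\fc=\vec A\A\fB$ and $A_\ff=\vec A\A A$, we declare
\[
\begin{array}{l}
\fc:\forall\alpha\vbeta m\,((\fc\,\vbeta,m)\qle\alpha)\ \ \vec A\at{\vbeta,{<}m}\A\fB^\alpha\\[1mm]
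\ff:\forall\vbeta m_\ff\,(\|\ff\,\vbeta\|\le m_\ff)\ \ \vec A\at{\vbeta,{<}m_\ff+1}\A A\at{\ff\,\vbeta,m_\ff}
\end{array}
\]
Both $\prec_{\mathcal B}$ and $\prec$ compare fuels by the usual strict ordering of $\mathbb N$. Condition (C1) is the transitivity of $\qle$. For (C2), the constraints above any base type of $A\at{a,n}$ force its fuel to be at most $n$, by induction on $A$. So, in the arguments of $\fc$, all fuels are less than $m$, and $P_\fc$ bounds $m$ by the fuel of $\alpha$.

\begin{lemma}
\label{lem-mono}
If $C$ implies $\exists k\,(a\to^ka'\wedge n\dm dk\le n')$, then $C\vdash A\at{a',n'}\le A\at{a,n}$.
\end{lemma}

\begin{proof}
We show by induction on $A$ that $\J{A\at{a',n'}\le A\at{a,n}}$ holds for all values such that $a\to^ka'$ and $n\dm dk\le n'$.
\begin{itemize}
\item $A=\fB$. Given $m\le n$ on the right, choose $m'=m\dm dk$ on the left. Then $m'\le n'$ and $(a',m')\qle(a,m)$.
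\item $A=A_1\A A_2$. Let $\|a\,\beta\|\le m\le n$. Choose on the left the same $\beta$ and $m'=m\dm dk$. Since $a\,\beta\to^ka'\beta$, (F2) gives $\|a'\beta\|\le m'\le n'$. By induction hypothesis, $A_1\at{\beta,m}\le A_1\at{\beta,m'}$ (with no step) and $A_2\at{a'\beta,m'}\le A_2\at{a\,\beta,m}$ (with $k$ steps).
\item $A=A_1\times A_2$. Use $\fst a\to^k\fst a'$ and $\snd a\to^k\snd a'$.\qed
\end{itemize}
\end{proof}

Thus, in the type $A\at{a,n}$ of a term, we may lower $n$, and replace $a$ by a term that reduces to it. We may also pass from $A\at{a,n}$ to $A\at{a,{<}m}$ if $m\le n+1$, and from $A\at{a,{<}m}$ to $A\at{a,n}$ if $n<m$.

\begin{lemma}
\label{lem-typ}
Let $t$ have the simple type $A$ in the simple environment $\vec x:\vec A$. Assume that $\CG x_i:A_i\at{a_i,n}$ for all $i$, and that $C$ implies $\|t\{\vec a\}\|\le n$. Then $\CG t:A\at{t\{\vec a\},n}$. The same holds for $\vdash_\ff$ if $C$ also implies $n<m_\ff$.
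\end{lemma}

\begin{proof}
By induction on the simple typing of $t$. The fuel never increases in the proof, and function symbols are used at the current fuel. This gives the statement for $\vdash_\ff$. Let $a=t\{\vec a\}$. By (F3), if $t$ is not an abstraction, the induction hypothesis applies to its immediate subterms with the same $C$, $\G$ and $n$.

\begin{description}
\item[Variable.] By hypothesis.

\item[Application $u\,v$.] In the type of $u$, instantiate $\beta$ by $v\{\vec a\}$ and $m$ by $n$. This is allowed since $\|a\|\le n$. Conclude by (app).

\item[Projection.] By (fst) or (snd).

\item[Pair $(u,v)$.] We have $\fst a\to u\{\vec a\}$ and $\snd a\to v\{\vec a\}$. Conclude by Lemma~\ref{lem-mono} and (pair).

\item[Conditional.] Let $t=\ite wuv$. We get $w:\bool^b$ with $b=(w\{\vec a\},n)$, as well as $u:A\at{u\{\vec a\},n}$ and $v:A\at{v\{\vec a\},n}$. So $u$ and $v$ have type $\Omega$. The constraint $b\ni\true$ implies $w\{\vec a\}\to^*\true$, hence $a\to^*u\{\vec a\}$. Under it, $u:A\at{a,n}$ by Lemma~\ref{lem-mono}. The case of $v$ is symmetric. Since $A\at{a,n}$ is stable, (if) applies.

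\item[Abstraction.] Let $t=\lambda x\,u$ and $A=A'\A A''$. We derive the two premises of ($\forall$intro).

Let $C'=C\wedge(\|a\,\beta\|\le m\le n)$. Since $a\,\beta\to u\{\vec a,\beta\}$, the constraint $C'$ implies $\|u\{\vec a,\beta\}\|\le m$. Under $C'$, we have $x_i:A_i\at{a_i,m}$. The induction hypothesis and Lemma~\ref{lem-mono} give $C';\G,x:A'\at{\beta,m}\vdash u:A''\at{a\,\beta,m}$. The first premise follows by (abs).

Let $D=C\wedge(\|u\{\vec a,\beta\}\|\le n)$. By induction hypothesis, $u$ has a type in $D;\G,x:A'\at{\beta,n}$. Hence $D;\G\vdash t:\Omega$. For any values of $\vec a$ and a fresh term variable $y$, we have $a=\lambda y\,u\{\vec a,y\}$. So $\vdash C\supset\exists\beta D$ by (F3), and the second premise follows by (wit).

\item[Symbol.] Let $t=s$, $q=\ar(s)$ and $A_s=A'_1\A\ldots\A A'_q\A A'$. Put $R_j=A'_{j+1}\A\ldots\A A'_q\A A'$. We prove the following for all $C$, $\G$, $\vec b$ and $n$, by downward induction on $j\le q$: if $y_i:A'_i\at{b_i,n}$ for $1\le i\le j$, and $C$ implies $\|s\,\vec b\|\le n$, then $s\,\vec y:R_j\at{s\,\vec b,n}$. The case $j=0$ is the one required.

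Let $j=q$. If $s$ is a function symbol, apply (symb) with the sizes $\vec b$ and $n$. If $s$ is a constructor, assume $m\le n$. Then $y_i:A'_i\at{b_i,{<}m}$. Apply (symb) with the sizes $(s\,\vec b,m)$, $\vec b$ and $m$, and then ($\forall$intro) on $m$, whose range is not empty.

Let $j<q$. Assume $\|s\,\vec b\,\beta\|\le m\le n$ and $y:A'_{j+1}\at{\beta,m}$. Lower the fuel of the $y_i$ to $m$. The statement for $j+1$ gives $s\,\vec y\,y:R_{j+1}\at{s\,\vec b\,\beta,m}$. Conclude by (ext) and ($\forall$intro), whose second premise is given by (part).\qed
\end{description}
\end{proof}

\begin{lemma}
\label{lem-rule}
Every rule of $\cR$ satisfies conditions (2)--(4) of Theorem~\ref{thm-crit}.
\end{lemma}

\begin{proof}
Consider a rule $\vec t=\vec\fc\supset l\to r$ with $l=\ff\,\vec l$, and write $m$ for $m_\ff$.

{\em Left-hand side.} We match the constructors of $l$ one at a time. After $j$ steps, $l=L[\vec p]$, where the context $L$ consists of $\ff$ and the $j$ constructors already treated. We maintain a state $C;\vec p:\vec A'\at{\vec b,{<}\vec n}$, where $A'_i$ is the simple type of $p_i$, and a size expression $N$ such that $C$ implies
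\[
\|\ff\,\vbeta\|\le m,\qquad(L[\vec b],N)\qle(\ff\,\vbeta,m),\qquad N<n_i+j\ \mbox{ for all }i.\tag{Inv}
\]
By (F1) and (F2), it follows that, for some $K$,
\[
\ff\,\vbeta\to^KL[\vec b]\qquad\mbox{and}\qquad N=m-dK\ge\|L[\vec b]\|\ge d.\tag{$\dagger$}
\]
Initially, (Inv) holds with $j=0$, $\vec b=\vbeta$, $N=m$ and $n_i=m+1$.

Suppose that some pattern, say $p_1$, is $\fc\,\vec p'$ with $\fc$ a constructor of $\fB$. Then $A'_1=\fB$ and $j<d$. So $C$ implies $n_1>N-j>0$, and $C\vdash\fB\at{b_1,{<}n_1}\le\fB^{(b_1,n_1\dm1)}$. The matching step adds the constraint $(\fc\,\vbeta',m')\qle(b_1,n_1\dm1)$, where $\vbeta'$ and $m'$ are new. It gives $\vec p'$ the types $\vec A''\at{\vbeta',{<}m'}$, where $A_\fc=\vec A''\A\fB$.

Take a valuation satisfying the new state's constraint. There is $k$ such that $b_1\to^k\fc\,\vbeta'$ and $m'=(n_1-1)\dm dk$. Then $L[\vec b]\to^ke$, where $e=L[\fc\,\vbeta',b_2,\ldots]$. So $N-dk\ge\|e\|\ge d$, and
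\[
n_1-1-dk\ \ge\ N-j-dk\ \ge\ d-j\ >\ 0.
\]
Hence $m'=n_1-1-dk$. The expression $N'=N\dm(n_1\dm(m'+1))$, which does not mention $k$, therefore has the value $N-dk$. We get $(e,N')\qle(\ff\,\vbeta,m)$ and $N'<n_1+j-dk=m'+(j+1)$. For $i>1$, we have $N'\le N<n_i+(j+1)$. So (Inv) is preserved.

After $j\le d$ steps, we reach a state $C_0;\G$ whose patterns are variables $\vec x$. This is (2). By left-linearity these variables are distinct, so $L[\vec b]=l\{\vec b\}$. Let $n=N\dm d$. By ($\dagger$), $C_0$ implies $n=N-d<m$. By (Inv), it implies $n<n_i$. So $C_0;\G\vdash_\ff x_i:A'_i\at{b_i,n}$. By ($\dagger$) and (F2), $C_0$ also implies that
\[
\|a\|\le n\quad\mbox{whenever}\quad l\{\vec b\}\leadsto a.\tag{$\ddagger$}
\]

{\em Conditions.} Assume that $C_{i-1}$ implies $C_0$ and $t_h\{\vec b\}\to^*\fc_h$ for all $h<i$. Then it implies $l\{\vec b\}\rhd t_i\{\vec b\}$. By ($\ddagger$), Lemma~\ref{lem-typ} and (sub), $C_{i-1};\G\vdash_\ff t_i:U_i$ with $U_i=\bool^{(t_i\{\vec b\},n)}$. Matching $\fc_i$ against $U_i$ gives a constraint $C_i$ that implies $C_{i-1}$ and $t_i\{\vec b\}\to^*\fc_i$. This proves (3).

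{\em Right-hand side.} The last of the constraints $C_i$ implies $l\{\vec b\}\to r\{\vec b\}$. Under it, ($\ddagger$) and Lemma~\ref{lem-typ} give $r$ the type $A\at{r\{\vec b\},n}$ in $\vdash_\ff$. By ($\dagger$), we have $\ff\,\vbeta\to^{K+1}r\{\vec b\}$ and $n=m-d(K+1)$ for some $K$. So $r$ has type $A\at{\ff\,\vbeta,m}$ by Lemma~\ref{lem-mono}. This is (4).\qed
\end{proof}

\begin{theorem}[Completeness]
\label{thm-compl}
From any finite, left-linear, simply typed system $\cR$, one can compute declarations and a relation $\prec$ such that:
\begin{enumerate}
\item sizes are natural numbers and constraints are formulas of first-order arithmetic;
\item erasing sizes and size quantifiers from the declarations gives the simple types of the symbols;
\item (C1), (C2) and the hypotheses of Theorem~\ref{thm-crit} hold;
\item a simply typable term terminates if and only if it is typable.
\end{enumerate}
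Hence all simply typable terms terminate if and only if there are declarations that satisfy the criterion and make all these terms typable.
\end{theorem}

\begin{proof}
Take the declarations above, with the three sorts coded in $\mathbb N$. Items (1) and (2) hold by construction. We have checked (C1) and (C2), that $\prec$ is well-founded and that result types are stable. Lemma~\ref{lem-rule} completes the proof of (3).

By Theorem~\ref{thm-crit}, typable terms terminate. Conversely, let $t$ terminate and have the simple type $A$ in $\vec x:\vec A$. Let $a_i$ be the constant denoting the term $x_i$, and $n$ the constant denoting $\|t\|$, which is finite. Then $t\{\vec a\}$ denotes $t$, and Lemma~\ref{lem-typ} gives $\top;\vec x:\vec A\at{\vec a,n}\vdash t:A\at{t\{\vec a\},n}$. This proves (4). The last statement follows from (3), (4) and Theorem~\ref{thm-crit}.\qed
\end{proof}

The theorem does not assume that $\cR$ terminates. For instance, take $\ms{lam}:(\ms D\A\ms D)\A\ms D$ and the rule $\ms{app}\,(\ms{lam}\,f)\,x\to f\,x$, which encode the untyped $\lambda$-calculus. The declarations above make typable exactly those simply typed terms that are strongly normalizing.

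\section{Conclusion and future work}

We extended the criterion of Blanqui and Riba to non-confluent systems, polymorphism and higher-order data, and strengthened its conclusion to include the evaluation of conditions. For finite, left-linear, simply typed systems, the extended criterion characterizes termination. Several questions remain:

\begin{itemize}
\item Theorem~\ref{thm-compl} is a relative completeness result. Its constraints describe reduction itself, so it does not provide a method for finding termination proofs. In practice one would use a decidable theory, and adapt the type-checking algorithm of \cite{BR} to the new rules.

\item Completeness is not proved for polymorphic or non-left-linear systems. Nor does it cover strongly normalizing terms on which the evaluation of conditions loops.

\item Dependent types, which \cite{BR} sets as a goal together with polymorphism, are not treated here. Neither is matching on defined symbols.
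\end{itemize}

\end{document}
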